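\documentclass[journal]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[noadjust]{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Construction}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Optimal Zero-Waste Ranges\\ for Coded Elastic Computing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In coded elastic computing, each of $F$ tasks runs on $L$ machines, all machines carry the same load, and the set of machines changes during the computation. An interval $[m,n]$ is a \emph{zero-waste range} if the number of machines can move through it arbitrarily while only the unavoidable tasks are reassigned. Dau \emph{et al.} obtained such ranges from finite geometry, with $n>L^2-L$ and $m$ no smaller than about $n/2$, and asked for the full range $[L,n]$. Known data placement schemes reach that range, but in general use more tasks than necessary. We first show that the full range is zero-waste if and only if $\lcm(L,\ldots,n)$ divides $LF$. We then remove all divisibility assumptions: if loads may differ by one task, every range is zero-waste once $LF$ exceeds a bound of order $n^8\log n$, whereas exact balance can force exponentially many tasks. Finally, for every $F$ and every triple $(L,m,n)$ outside an explicit finite set, we prove that $[m,n]$ is a zero-waste range if and only if each integer in it divides $LF$.
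\end{abstract}

\section{Introduction}
\label{sec:intro}

Large computations are often run on cheap cloud machines that the provider may withdraw at short notice. \emph{Coded computing}~\cite{Lee} protects a job against slow machines by adding redundancy, and \emph{coded elastic computing}, proposed by Yang \emph{et al.}~\cite{Yang}, extends this protection to a changing set of machines. The job is cut into $F$ tasks. At all times, each task must be assigned to exactly $L$ of the $N$ available machines, and each machine must have $LF/N$ tasks.

When a machine leaves, its tasks have to go elsewhere. Any further reassignment is avoidable, and Dau \emph{et al.}~\cite{Dau} named it the \emph{transition waste}. They called $[m,n]$ a \emph{zero-waste range} if the waste can be kept at zero for as long as $m\le N\le n$. Put
\[
\Lambda(m,n)=\lcm(m,m+1,\ldots,n).
\]
Their main construction~\cite[Thm.~7]{Dau} needs a symmetric $(n,L)$-configuration, and hence $n>L^2-L$. It assumes that $\Lambda(m,n)$ divides $F$, and it reaches down to $m\approx n/2$ at best. They left open whether the full range $[L,n]$ can be attained.

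Two other lines of work attain the full range for special values of $F$, although neither is phrased in terms of waste. In the data rebalancing scheme of Krishnan \emph{et al.}~\cite{KLN}, surviving nodes never discard data, and the placement keeps its structure after a removal. This gives the range $[L,n]$ with $F=n!/L!$. Next, Takei \emph{et al.}~\cite{TIS} constructed a min-wise independent family of $\Lambda(1,n)$ permutations of $n$ elements. Broder and Mitzenmacher~\cite{BM} proved that in such a family, each element of a subset takes each rank in that subset equally often. Giving each task one permutation, and running it on its first $L$ available machines, yields the range $[L,n]$ with $F=\Lambda(1,n)$. Zero waste is also achieved in~\cite{Kiani}, but in a different model, where all subtasks are encoded with one long code at a higher decoding cost.

The remaining issue is therefore the number of tasks. Loads are integers, so a zero-waste range must satisfy
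\begin{equation}
\label{eq:nec}
\Lambda(m,n)\ \text{ divides }\ LF.
\end{equation}
This leads to two questions.
\begin{itemize}
\item \emph{Exact balance}: is~\eqref{eq:nec} also sufficient?
\item \emph{Relaxed balance}: for long ranges,~\eqref{eq:nec} makes $F$ exponential in $n$. Do far fewer tasks suffice if loads may differ by one, as suggested in~\cite[Sec.~II-A]{Dau}?
\end{itemize}

\begin{figure}[t]
\centering
\tabcolsep=0.2cm
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Before & 126 & 236 & 346 & 456 & 156\\
After  & 123 & 234 & 345 & 145 & 125\\
\hline
Before & 136 & 246 & 356 & 146 & 256\\
After  & 134 & 245 & 135 & 124 & 235\\
\hline
\end{tabular}
\caption{The ten tasks of Machine 6 before and after it leaves, for $L=3$ and $F=20$. A task is shown by the three machines that run it.}
\label{fig:toy}
\end{figure}

A small example shows how~\eqref{eq:nec} can be met exactly. Let $L=3$, $n=6$ and $F=20$, and give one task to each triple of machines. If Machine 6 leaves, we move its tasks as in Fig.~\ref{fig:toy}, after which each of the ten remaining triples has two tasks. If Machine 5 leaves next, the two tasks on $\{a,b,5\}$ go to the two other machines, one to each. Every triple then has five tasks, and the last transition is trivial. By symmetry the order of departures is irrelevant. Thus $[3,6]$ is a zero-waste range with $LF=60=\Lambda(3,6)$.

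We prove the following results, which Table~\ref{tab:compare} compares with earlier work.
\begin{itemize}
\item The full range $[L,n]$ is zero-waste if and only if $\Lambda(L,n)$ divides $LF$ (Theorem~\ref{thm:full}). Moreover, \emph{every} range is zero-waste under the divisibility assumption of~\cite[Thm.~7]{Dau}, with no configuration needed (Theorem~\ref{thm:bundle}).
\item Under relaxed balance, every range is zero-waste as soon as $LF\ge 50(R+1)^4(R+4)n^3\ln n$, where $R=n-m$ (Theorem~\ref{thm:poly}). To our knowledge, this is the first scheme that covers the full range for general $L$ with \emph{polynomially many} tasks.
\item Condition~\eqref{eq:nec} \emph{characterizes} zero-waste ranges for all but finitely many triples $(L,m,n)$ (Theorem~\ref{thm:char}). The triples that we do not settle all have $3\le n-m\le 21$ and $n<10^7$.
\end{itemize}

\begin{table}[t]
\centering
\tabcolsep=0.1cm
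\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Result & Range & Requirement\\
\hline
\cite[Thm.~7]{Dau} & $m\gtrsim n/2$ & $\Lambda(m,n)\mid F$, configuration\\
\cite{KLN} & full & $(n!/L!)\mid F$\\
\cite{TIS} with \cite{BM} & full & $\Lambda(1,n)\mid F$\\
\hline
Theorem~\ref{thm:full} & full & $\Lambda(L,n)\mid LF$ (optimal)\\
Theorem~\ref{thm:bundle} & any & $\Lambda(m,n)\mid \gcd(L,m)F$\\
Theorem~\ref{thm:poly} & any, relaxed & $LF\ge 50n^7(n+3)\ln n$\\
Theorem~\ref{thm:char} & all but finitely many & $\Lambda(m,n)\mid LF$ (optimal)\\
\hline
\end{tabular}
\caption{Sufficient conditions for a zero-waste range $[m,n]$.}
\label{tab:compare}
\end{table}

Section~\ref{sec:pre} collects definitions and tools. We treat the full range in Section~\ref{sec:uniform}, relaxed balance in Section~\ref{sec:poly}, and the characterization in Section~\ref{sec:char}. Section~\ref{sec:concl} states what remains open.

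\section{Preliminaries}
\label{sec:pre}

\subsection{Task Allocation Schemes and Zero-Waste Ranges}

Throughout, $1\le L\le m\le n$ and $R=n-m$. We write $[n]=\{1,\ldots,n\}$ and $[m,n]=\{m,\ldots,n\}$. The tasks are $0,\ldots,F-1$.

\begin{definition}[Task allocation scheme~\cite{Dau}]
Let $X$ be a set of $N\ge L$ machines. A family $(S_y)_{y\in X}$ of sets of tasks is an $(N,L,F)$ task allocation scheme (TAS) if every task lies in exactly $L$ of the sets and $|S_y|=LF/N$ for all $y$. It is a \emph{relaxed} TAS if the second condition is weakened to $|S_y|\in\{\lfloor LF/N\rfloor,\lceil LF/N\rceil\}$.
\end{definition}

We also describe a scheme by the $L$-sets $A_f=\{y:f\in S_y\}$. When $N$ divides $LF$, every relaxed TAS is a TAS.

\begin{example}[Cyclic scheme]
\label{ex:cyclic}
Place the tasks at the integer points of the circle $\mathbb{R}/F\Z$, index the machines by $\Z_N$, and give Machine $y$ the tasks in the arc $[yF/N,(y+L)F/N)$. Each point lies in exactly $L$ arcs, and a half-open arc of length $\ell$ contains $\lfloor\ell\rfloor$ or $\lceil\ell\rceil$ tasks. So this is always a relaxed TAS. When $N$ divides $F$, it is the scheme of~\cite{Yang}.
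\end{example}

Suppose that Machine $x$ leaves and $(S_y)_{y\in X}$ is replaced by $(S'_y)_{y\in X\setminus\{x\}}$. The transition has \emph{zero waste} if $S_y\subseteq S'_y$ for all $y\ne x$ (see~\cite[Lem.~2]{Dau}). Equivalently, $A_f\setminus\{x\}\subseteq A'_f$ for every task $f$.

\begin{definition}[Zero-waste range]
\label{def:zwr}
The interval $[m,n]$ is an $(L,F)$-zero-waste range (ZWR) if there are an $(n,L,F)$-TAS and a rule that answers every sequence of at most $R$ departures, revealed one at a time, by zero-waste transitions to new TASs. It is a \emph{relaxed} ZWR if the same holds with relaxed TASs.
\end{definition}

\begin{remark}
The definition in~\cite{Dau} also lets machines join, and lets the system start anywhere in the range. By~\cite[Lem.~7]{Dau}, this makes no difference. A joining machine takes the place of the latest machine to have left, and that transition is undone. To start with fewer than $n$ machines, one first simulates some departures. The same argument applies to relaxed schemes.
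\end{remark}

\subsection{Auxiliary Results}

The first lemma is classical, and its proof is Nair's~\cite{Nair}.

\begin{lemma}
\label{lem:lcm}
For $1\le a\le b$, the number $a\binom{b}{a}$ divides $\Lambda(a,b)$.
\end{lemma}
\begin{proof}
We have
\[
\frac{1}{a\binom ba}=\int_0^1t^{a-1}(1-t)^{b-a}dt=\sum_{j=0}^{b-a}\binom{b-a}{j}\frac{(-1)^j}{a+j},
\]
and $\Lambda(a,b)$ times the last sum is an integer.
\end{proof}

We also use the integrality of network flows, the Chernoff bounds, and the one-step criterion of Dau \emph{et al.}

\begin{lemma}[\cite{AMO}]
\label{lem:round}
Let real values be given on the arcs of a directed graph, with an integer net outflow at every vertex. Then each value can be rounded up or down to an integer so that no net outflow changes.
\end{lemma}

\begin{lemma}[{\cite[Ch.~4]{MU}}]
\label{lem:chernoff}
Let $Z$ be binomial with mean $\mu$, and let $0<\lambda\le\mu/8$. Then $\Pr(|Z-\mu|>\sqrt{3\lambda\mu})\le2e^{-\lambda}$ and $\Pr(Z<\mu/2)\le e^{-\lambda}$.
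\end{lemma}

\begin{lemma}[{\cite[Thm.~6]{Dau}}]
\label{lem:hall}
Let $N>L$, and suppose that $N(N-1)$ divides $LF$. An $(N,L,F)$-TAS admits a zero-waste transition for every choice of the departing machine if and only if every nonempty set $I$ of machines satisfies
\[
\Big|\bigcap_{y\in I}S_y\Big|\le(N-|I|)\frac{LF}{N(N-1)}.
\]
\end{lemma}

\section{Uniform Schemes with the Minimum Number of Tasks}
\label{sec:uniform}

We first settle the full range. We then pass to shorter ranges by grouping tasks into bundles.

\subsection{The Full Range}

\begin{construction}
If $\binom NL$ divides $F$, the \emph{uniform} scheme on $N$ machines assigns $F/\binom NL$ tasks to each $L$-set of machines. Every machine then has $LF/N$ tasks.
\end{construction}

A random version of this placement, balanced in expectation, appears in~\cite{SK}. We make the transitions exact by rounding a symmetric flow, a technique that goes back to Baranyai~\cite{Baranyai}.

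\begin{lemma}
\label{lem:uniform}
Let $N>L$, and suppose that $\binom NL$ and $\binom{N-1}{L}$ divide $F$. Whichever machine leaves a uniform scheme on $N$ machines, there is a zero-waste transition to a uniform scheme.
\end{lemma}
\begin{proof}
Put $w=F/\binom NL$ and $w'=F/\binom{N-1}L=wN/(N-L)$. Let $x$ leave, and let $X$ be the set of survivors. Draw an arc from each $(L-1)$-set $B\subset X$ to each $L$-set $A\subseteq X$ containing it, with value $w/(N-L)$. Each $B$ has $N-L$ outgoing arcs, and so has outflow $w$. Each $A$ has $L$ incoming arcs, and so has inflow $Lw/(N-L)=w'-w$.

Lemma~\ref{lem:round} gives nonnegative integer values with the same totals. Distribute the $w$ tasks of $B\cup\{x\}$ among the sets $A\supset B$ according to these values, and leave all other tasks in place. No survivor loses a task, and each $A$ ends up with $w'$ tasks.
\end{proof}

\begin{theorem}
\label{thm:full}
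The range $[L,n]$ is an $(L,F)$-ZWR if and only if $\Lambda(L,n)$ divides $LF$.
\end{theorem}
\begin{proof}
Necessity is~\eqref{eq:nec}. Conversely, let $\Lambda(L,n)$ divide $LF$. For each $N\in[L,n]$, Lemma~\ref{lem:lcm} shows that $L\binom NL$ divides $LF$, so $\binom NL$ divides $F$. Start with the uniform scheme and apply Lemma~\ref{lem:uniform} at each departure.
\end{proof}

For $L=1$, this also follows from~\cite{TIS}. For $L=3$ and $n=7$, Theorem~\ref{thm:full} gives the range $[3,7]$ with $140$ tasks. The Fano plane construction of~\cite{Dau} gives $[5,7]$ with $210$ tasks, while~\cite{TIS,BM} and~\cite{KLN} give $[3,7]$ with $420$ and $840$ tasks, respectively.

\subsection{Shorter Ranges}

\begin{theorem}
\label{thm:bundle}
If $\Lambda(m,n)$ divides $\gcd(L,m)F$, then $[m,n]$ is an $(L,F)$-ZWR. In particular, this holds whenever every $N\in[m,n]$ divides $F$.
\end{theorem}
\begin{proof}
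Let $\gamma=\gcd(L,m)$ and write $\gamma F=j\Lambda(m,n)$. Put $T=\Lambda(m,n)/m$ and $F_0=jm/\gamma$. Then $F=TF_0$, and $m$ divides $LF_0$.

Split the tasks into $T$ bundles of $F_0$ tasks. By Theorem~\ref{thm:full}, $[m,n]$ is an $(m,T)$-ZWR. Use such a scheme to assign each bundle to $m$ machines, which occupy the $m$ \emph{slots} of that bundle. When one of them leaves, its replacement takes over its slot. On the slots of each bundle, fix an $(m,L,F_0)$-TAS, as in Example~\ref{ex:cyclic}.

Every task then runs on $L$ distinct machines, and no survivor loses a task. With $N$ machines, each one occupies $mT/N$ slots and has $LF_0/m$ tasks per slot, for a load of $LF/N$.
\end{proof}

For example, with $L=4$ and $n=13$, we obtain $[8,13]$ with $12870$ tasks. The range found in~\cite{Dau} is $[9,13]$, with twice as many tasks.

\section{Zero-Waste Schemes with Polynomially Many Tasks}
\label{sec:poly}

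For fixed $L$, the prime number theorem gives $\Lambda(L,n)=e^{(1+o(1))n}$. We now show that this exponential cost disappears if loads may differ by one.

Our starting point is rendezvous hashing~\cite{TR}, in which each task ranks the machines at random and runs on the first $L$ that are available. This has zero waste, but it balances the loads only approximately. We cancel the error by letting some tasks use their $(L+1)$th machine. These tasks come from reserves set aside in advance, in the spirit of the absorbing method~\cite{RRS}. The key point is that a later departure either leaves a correction as it is or erases it. Corrections therefore accumulate only linearly.

\subsection{Random Rankings and Reserves}

In this subsection we assume that $L<m<n$ and
\begin{equation}
\label{eq:hyp}
LF\ge50(R+1)^4(R+4)\,n^3\ln n.
\end{equation}
For $N\in[m,n]$, put
\[
\lambda=(R+4)\ln n,\quad w_N=\frac{LF}{N^3},\quad \Phi_N=3.5\sqrt{\lambda w_N}.
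\]
Since $n\ge3$ and $R\ge1$, we have
\begin{equation}
\label{eq:w}
\lambda>5,\qquad w_N\ge50(R+1)^4\lambda.
\end{equation}

Each task $f$ receives a uniformly random ranking of $[n]$ and a uniformly random \emph{round} $\tau_f\in\{0,\ldots,R\}$. All these choices are independent. For $X\subseteq[n]$ with $|X|\ge m$, let $T_f(X)$ be the set of the first $L$ machines of $X$ in the ranking of $f$. Let $p_f(X)$ and $q_f(X)$ be the $L$th and the $(L+1)$th, and let
\[
\nu_X(y)=|\{f:y\in T_f(X)\}|.
\]
For $x\in[n]\setminus X$ and distinct $y,z\in X$, the \emph{reserve} $C(X,x,y,z)$ consists of the tasks $f$ with
\begin{gather*}
\tau_f=n-|X|,\qquad x\in T_f(X\cup\{x\}),\\
p_f(X)=y,\qquad q_f(X)=z.
\end{gather*}
For $X=[n]$, we omit the condition on $x$ and write $x=*$. For fixed $X$ and $x$, the reserves are pairwise disjoint.

\begin{lemma}
\label{lem:random}
With probability at least $1-2/n$, the following hold for every $X\subseteq[n]$ with $N=|X|\ge m$.
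\begin{itemize}
\item[(a)] $|\nu_X(y)-LF/N|\le N\sqrt{3\lambda w_N}$ for all $y\in X$.
\item[(b)] Every reserve $C(X,x,y,z)$ has at least $(R+1)\Phi_N$ tasks.
\end{itemize}
\end{lemma}
\begin{proof}
The variable $\nu_X(y)$ is binomial with mean $LF/N=N^2w_N\ge8\lambda$. By Lemma~\ref{lem:chernoff}, (a) fails for a given pair $(X,y)$ with probability at most $2e^{-\lambda}$.

For $X\neq[n]$, a ranking qualifies for $C(X,x,y,z)$ when, within $X\cup\{x\}$, it puts $x$ among the first $L$ places, $y$ in place $L+1$, and $z$ in place $L+2$. This has probability
\[
\frac{L}{(N+1)N(N-1)}\ge\frac{L}{N^3}.
\]
For $X=[n]$, the probability is $1/(n(n-1))\ge L/n^3$. So the size of a reserve is binomial with mean at least $w_N/(R+1)\ge8\lambda$. Except with probability at most $e^{-\lambda}$, it is at least $w_N/(2R+2)$. By~\eqref{eq:w}, $\sqrt{w_N}\ge7(R+1)^2\sqrt\lambda$, and hence $w_N/(2R+2)\ge(R+1)\Phi_N$.

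There are at most $2n^R$ sets $X$. Each has at most $n$ machines and at most $n(n-1)^2$ reserves. As $2n+n(n-1)^2\le n^3$, the total failure probability is at most $2n^{R+3}e^{-\lambda}=2/n$.
\end{proof}

Fix rankings and rounds that satisfy (a) and (b). The next lemma spreads the necessary corrections over all pairs of machines.

\begin{lemma}
\label{lem:phi}
For each $X\subseteq[n]$ with $N=|X|\ge m$, there are integers $\phi_X(y,z)=-\phi_X(z,y)$, for $y,z\in X$, such that $|\phi_X(y,z)|\le\Phi_N$ and, for all $y\in X$,
\[
\nu_X(y)-\sum_{z\in X}\phi_X(y,z)\in\{\lfloor LF/N\rfloor,\lceil LF/N\rceil\}.
\]
\end{lemma}
\begin{proof}
Choose target loads $\ell(y)\in\{\lfloor LF/N\rfloor,\lceil LF/N\rceil\}$ with sum $LF$, and put $u(y)=\nu_X(y)-\ell(y)$. Then $\sum_yu(y)=0$, and $|u(y)|\le N\sqrt{3\lambda w_N}+1$ by (a).

For $y<z$, give the arc from $y$ to $z$ the value $(u(y)-u(z))/N$. The net outflow at $y$ is $u(y)$. Round by Lemma~\ref{lem:round} and extend antisymmetrically to obtain $\phi_X$. Since $N\ge2$,
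\[
|\phi_X(y,z)|\le2\sqrt{3\lambda w_N}+2\le\Phi_N.
\]
The last step uses $2\sqrt3<3.47$ and $\sqrt{\lambda w_N}>140$, which follows from~\eqref{eq:w}.
\end{proof}

\subsection{The Transition Algorithm}

Let $X$ be the current set of machines. Call a task $f$ \emph{plain} if $A_f=T_f(X)$. Call it \emph{swapped of type} $(y,z)$ if $y\in T_f(X)$, $z=q_f(X)$, and
\[
A_f=(T_f(X)\setminus\{y\})\cup\{z\}.
\]

\begin{construction}
\label{con:swap}
When Machine $x$ leaves the set $Y$, put $X=Y\setminus\{x\}$ and compute the new allocation in two steps.

\emph{Step 1 (reset).} For each task $f$ with $x\in T_f(Y)\cup\{q_f(Y)\}$, set $A_f=T_f(X)$. Leave the other tasks unchanged. Let $b'(y,z)$ be the resulting number of swapped tasks of type $(y,z)$.

\emph{Step 2 (swap).} For each unordered pair of machines in $X$, name its members $y$ and $z$ so that
\[
a=\phi_X(y,z)-b'(y,z)+b'(z,y)\ge0.
\]
This is possible because exchanging $y$ and $z$ changes the sign of $a$. Choose $a$ tasks from $C(X,x,y,z)$, and replace $y$ by $z$ in each of their sets $A_f$.

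For the initial allocation, make all tasks plain and perform Step~2 with $X=[n]$, $x=*$ and $b'=0$.
\end{construction}

\begin{theorem}
\label{thm:poly}
Let $1\le L\le m\le n$ and $R=n-m$. If~\eqref{eq:hyp} holds, then $[m,n]$ is a relaxed $(L,F)$-ZWR. In particular, the full range $[L,n]$ is a relaxed $(L,F)$-ZWR whenever $LF\ge50n^7(n+3)\ln n$.
\end{theorem}
\begin{proof}
A transition to $L$ machines always has zero waste, since every survivor takes every task. So if $m=L<n$, we may replace $m$ by $L+1$, which preserves~\eqref{eq:hyp}. The case $m=n$ is Example~\ref{ex:cyclic}. We may thus assume that $L<m<n$ and use Construction~\ref{con:swap}.

After $t\le R$ departures, let $X$ be the set of $N=n-t$ survivors, and let $b(y,z)$ count the swapped tasks of type $(y,z)$. We prove by induction that the construction can be carried out with zero waste, and that for all distinct $y,z\in X$:
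\begin{itemize}
\item[(i)] every task is plain or swapped, and every swapped task has $\tau_f\le t$;
\item[(ii)] $b(y,z)-b(z,y)=\phi_X(y,z)$;
\item[(iii)] $b(y,z)\le(t+1)\Phi_N$.
\end{itemize}

Consider Step~1 for $t\ge1$. By the induction hypothesis, the old set $A_f$ lies in $T_f(Y)\cup\{q_f(Y)\}$. If $x$ belongs to this $(L+1)$-set, then its other $L$ elements form $T_f(X)$. The task becomes plain and keeps all its surviving machines. Otherwise $T_f(X)=T_f(Y)$ and $q_f(X)=q_f(Y)$, so the task keeps its machines and its status, including its type. Thus Step~1 creates no swapped task, and
\[
b'(y,z)\le t\,\Phi_{N+1}\le t\,\Phi_N.
\]
The bound $b'(y,z)\le t\,\Phi_N$ also holds for $t=0$.

Now consider a pair $(y,z)$ in Step~2. We have
\[
a\le b'(y,z)+a=b'(z,y)+\phi_X(y,z)\le(t+1)\Phi_N.
\]
By Lemma~\ref{lem:random}(b), the reserve has at least $a$ tasks. They all have round $t$, so they are plain when Step~2 begins, and the chosen ones become swapped of type $(y,z)$. Different pairs use disjoint reserves. This proves (i), (ii) and (iii).

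It remains to see that Step~2 causes no waste when $t\ge1$. A chosen task $f$ was plain before $x$ left, and $x\in T_f(Y)$. Hence $y=p_f(X)$ is exactly the machine that Step~1 added to $A_f$. It did not have the task before the transition, so replacing it by $z$ takes nothing from a survivor.

Finally, by (i) and (ii), the load of Machine $y$ is
\[
\nu_X(y)-\sum_zb(y,z)+\sum_zb(z,y)=\nu_X(y)-\sum_z\phi_X(y,z).
\]
By Lemma~\ref{lem:phi}, the allocation is a relaxed TAS. The last assertion of the theorem follows from $R\le n-1$.
\end{proof}

\begin{remark}[Overhead]
The randomness is used once, and with probability at least $1-2/n$ it works for all sequences of departures simultaneously. The master stores the rankings, the rounds, and the at most $R+1$ allocations along the current sequence. Each transition takes time polynomial in $n$ and $F$. In particular, the transition tree of~\cite[Rem.~3]{Dau} is never built.
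\end{remark}

\section{A Characterization of Zero-Waste Ranges}
\label{sec:char}

Under~\eqref{eq:nec}, relaxed balance is exact balance. For $R\ge3$, condition~\eqref{eq:nec} also forces $LF$ to be large enough for Theorem~\ref{thm:poly}, provided that $n$ is large. The cases $R\le2$ need a separate argument, which we give first.

\subsection{Zero-Waste Transitions When Two Machines Leave}

\begin{theorem}
\label{thm:two}
If $n-m\le2$ and $\Lambda(m,n)$ divides $LF$, then $[m,n]$ is an $(L,F)$-ZWR.
\end{theorem}
\begin{proof}
Start from the cyclic scheme of Example~\ref{ex:cyclic}, which settles $m=n$. Let $m<n$, and put $c=F/n$ and $k=n-L$. Machine $y$ has the tasks in $S_y=[yc,(y+L)c)$ and lacks those in $H_y=[(y-k)c,yc)$. We use only that an arc of length $\ell$ contains $\lfloor\ell\rfloor$ or $\lceil\ell\rceil$ tasks. This survives a rotation of the circle, so we may assume that Machine $0$ leaves first.

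\textbf{First departure.} Put
\[
\epsilon=\frac{k-1}{n-1},\qquad \Delta=\frac{LF}{n(n-1)}=(1-\epsilon)c.
\]
The number $\Delta$ is an integer. The arcs $Q_y=[(y-1)\Delta,y\Delta)$, $y\in[n-1]$, split $S_0$ into sets of $\Delta$ tasks. We have $Q_y\subseteq H_y$ as real intervals, because $y\Delta\le yc$ and
\[
(y-1)\Delta=(y-1)c-(y-1)\epsilon c\ge(y-k)c.
\]
So $S'_y=S_y\cup Q_y$ defines a zero-waste transition. This settles $m=n-1$.

\textbf{Second departure.} Let $m=n-2$. If $m\le L+1$, then $\Lambda(L,n)$ divides $LF$ and Theorem~\ref{thm:full} applies. So assume $k\ge4$. The integer $\Delta'=LF/((n-1)(n-2))$ then satisfies $\Delta<\Delta'\le c$. By Lemma~\ref{lem:hall}, it suffices to prove that
\begin{equation}
\label{eq:goal}
\Big|\bigcap_{y\in I}S'_y\Big|\le(n-1-i)\Delta'
\end{equation}
for every $I\subseteq[n-1]$ of size $i\ge2$, where $|\cdot|$ counts tasks. For $i=1$, equality holds.

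Call $y\in I$ \emph{exposed} if some task of $Q_y$ lies in $S_z$ for every $z\in I\setminus\{y\}$. Let $e$ be the number of exposed machines. The arcs $Q_y$ are disjoint, so
\begin{equation}
\label{eq:exposed}
\Big|\bigcap_{y\in I}S'_y\Big|\le\Big|\bigcap_{y\in I}S_y\Big|+e\Delta.
\end{equation}

The set $I$ cuts the cycle $\Z_n$ into $i$ gaps, whose lengths sum to $n$. Let $y$ be exposed, let $g^-$ and $g^+$ be the lengths of the gaps before and after it, and let $s\in Q_y$ be a task that witnesses this. As $s$ lies in $[(y-k)c,yc)$ but in neither $H_{y-g^-}$ nor $H_{y+g^+}$,
\[
(y-g^-)c\le s<(y+g^+-k)c.
\]
Together with $(y-1)(1-\epsilon)c\le s<y(1-\epsilon)c$, this gives
\begin{equation}
\label{eq:gaps}
g^-+g^+>k,\qquad g^->y\epsilon,\qquad g^+>(n-y)\epsilon.
\end{equation}
Define the \emph{surplus} of a gap of length $g$ as $\min(g,k)-1$. By the first inequality in~\eqref{eq:gaps}, the two gaps next to an exposed machine have total surplus at least $k-1\ge3$.

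\textbf{Case 1.} All gaps are shorter than $k$. Then the arcs $H_y$, $y\in I$, cover the circle, so $\bigcap_{y\in I}S_y$ is empty. The surpluses sum to $n-i>0$, and each gap is next to two machines. Hence $3e\le2(n-i)$, so $e\le n-1-i$. Now~\eqref{eq:goal} follows from~\eqref{eq:exposed}.

\textbf{Case 2.} Some gap has length at least $k$. Fix one such gap, call it \emph{long}, and let $\sigma$ be the total surplus of the other $i-1$ gaps. To a gap of length $g$ ending at $y$, associate the arc $[(y-\min(g,k))c,yc)\subseteq H_y$. These arcs are disjoint. The arc of the long gap has $kc=F-Lc$ tasks. Each other arc has at least $\min(g,k)\Delta'$ tasks, since $c\ge\Delta'$ and $\Delta'$ is an integer. Therefore
\[
\Big|\bigcap_{y\in I}S_y\Big|\le Lc-(i-1+\sigma)\Delta'.
\]
Using $Lc=(n-2)\Delta'-\Delta$ and~\eqref{eq:exposed}, we get
\[
\Big|\bigcap_{y\in I}S'_y\Big|\le(n-1-i)\Delta'+(e-1)\Delta-\sigma\Delta'.
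\]
It thus suffices to show that $e\le\sigma+1$.

Let $e'$ count the exposed machines that are not next to the long gap. Then $e\le e'+2$ and $3e'\le2\sigma$. If $\sigma\ge1$, then $e'\le\sigma-1$ and we are done. If $\sigma=0$, then $e'=0$ and all other gaps have length one. So $I=[y_1,y_2]$ with $1\le y_1<y_2\le n-1$. Were both ends exposed,~\eqref{eq:gaps} would give $1>(n-y_1)\epsilon$ and $1>y_2\epsilon$. Adding these gives $2>n\epsilon>k-1$, a contradiction. Hence $e\le1$.
\end{proof}

\subsection{The General Case}

We need one numerical estimate.

\begin{lemma}
\label{lem:num}
Let $R\ge3$ and $n\ge2R+3$. If $R\ge22$ or $n\ge10^7$, then
\[
\binom{n-1}{R}\ge50(R+1)^4(R+4)\,n^2\ln n.
\]
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

Call a triple $(L,m,n)$ \emph{exceptional} if all of the following hold:
\[
m\ge L+2,\qquad 3\le R\le21,\qquad 2R+3\le n<10^7.
\]
There are finitely many such triples.

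\begin{theorem}
\label{thm:char}
Let $1\le L\le m\le n$, with $(L,m,n)$ not exceptional. For every $F$, the range $[m,n]$ is an $(L,F)$-ZWR if and only if every $N\in[m,n]$ divides $LF$.
\end{theorem}
\begin{proof}
Necessity is~\eqref{eq:nec}. Suppose that $\Lambda(m,n)$ divides $LF$. If $R\le2$, apply Theorem~\ref{thm:two}.

If $m\le L+1$, then $\Lambda(L,n)$ divides $LF$. The same is true if $n\le2R+2$. Indeed, then $m-1\le R+1$, so every positive integer below $m$ has a multiple among the $R+1$ integers of $[m,n]$. In both cases Theorem~\ref{thm:full} shows that $[L,n]$, and hence $[m,n]$, is a ZWR.

In every remaining case, the hypotheses of Lemma~\ref{lem:num} hold. By Lemma~\ref{lem:lcm},
\[
LF\ge\Lambda(m,n)\ge m\binom nm=n\binom{n-1}{R},
\]
so~\eqref{eq:hyp} holds. By Theorem~\ref{thm:poly}, $[m,n]$ is a relaxed ZWR. Since every $N\in[m,n]$ divides $LF$, it is a ZWR.
\end{proof}

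\section{Conclusions}
\label{sec:concl}

We have determined exactly when the full range $[L,n]$ is zero-waste, and have done the same for all but finitely many shorter ranges. We have also shown that allowing loads to differ by one task reduces the required number of tasks from exponential to polynomial.

Two questions remain open. First, we have not proved that~\eqref{eq:nec} is sufficient for the exceptional triples. For them, Theorem~\ref{thm:bundle} shows that the least admissible $F$ is at most $L/\gcd(L,m)$ times the value that~\eqref{eq:nec} allows. Second, we do not know whether Theorem~\ref{thm:poly} needs any lower bound on $F$. If it does not, the exceptional triples are settled as well.

\section*{Appendix: Proof of Lemma~\ref{lem:num}}

We must show that
\[
\Psi(n,R)=\frac{\binom{n-1}{R}}{(R+1)^4(R+4)\,n^2\ln n}
\]
is at least $50$. Since $R\ge3$ and $\ln(n+1)\le(1+1/n)\ln n$,
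\[
\frac{\Psi(n+1,R)}{\Psi(n,R)}\ge\frac{n}{n-3}\Big(1+\frac1n\Big)^{-3}\ge1.
\]
So $\Psi$ is nondecreasing in $n$, and two cases remain.

\textbf{Case 1.} $R\ge22$ and $n=2R+3$. For $R=22$, the numerator is $\binom{46}{22}>7.8\cdot10^{12}$ and the denominator is less than $6.2\cdot10^{10}$, so $\Psi>50$. Passing from $R$ to $R+1$ multiplies the numerator by
\[
\frac{(2R+4)(2R+3)}{(R+1)(R+3)}>3.
\]
It multiplies the denominator by at most $(1+\frac1{R+1})^8<2$.

\textbf{Case 2.} $3\le R\le21$ and $n=10^7$. For $R=3$,
\[
\Psi>\frac{1.6\cdot10^6}{256\cdot7\cdot16.2}>50.
\]
Passing from $R$ to $R+1$ multiplies the numerator by $(n-1-R)/(R+1)>10^5$, and the denominator by at most $(5/4)^5<4$.\hfill$\square$

\end{document}
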